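# Dickson Polynomials of the Second Kind That Permute $\mathbb F_q$ in Characteristic $p>50$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1982 Matthews showed that the Dickson polynomial of the second kind $E_{k-1}(x,1)$ permutes $\mathbb F_q$, where $q=p^e$ is odd, if $k\equiv\pm2$ modulo each of $p$, $(q-1)/2$ and $(q+1)/2$. The converse is conjectured for $p>5$, and has been proved for $e\le2$. We prove it for every $e$ and every prime $p>50$. Two quotient maps move the problem to two groups of roots of unity. There the power sums of the reciprocal of the polynomial can be evaluated, and they determine the inverse of $k/2$ one $p$-adic digit at a time. The twelve characteristics $7\le p\le47$ remain open for $e\ge3$.

## 1. Introduction

Let $q=p^e$ be an odd prime power. A *permutation polynomial* (PP) of $\mathbb F_q$ is a polynomial that acts bijectively on $\mathbb F_q$. For Dickson polynomials of the first kind, a single greatest common divisor decides this property [9]. Much less is known about those of the second kind, which are defined by
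$$E_{k-1}\Big(u+\frac au,\,a\Big)=\frac{u^k-(a/u)^k}{u-a/u}.$$
Since $E_{k-1}(bx,b^2)=b^{k-1}E_{k-1}(x,1)$, all nonzero square parameters behave like $a=1$.

**Theorem 1.1** (Matthews [10])**.** *$E_{k-1}(x,1)$ permutes $\mathbb F_q$ if, with independent signs,*
$$k\equiv\pm2 \pmod p,\qquad k\equiv\pm2\pmod{\tfrac{q-1}2},\qquad k\equiv\pm2\pmod{\tfrac{q+1}2}.\tag{1}$$

The question of the converse goes back to Matthews and to Lidl and Mullen [8]. There are further PPs for $p=3,5$ [6]. Otherwise the expected answer is the following; see [2, 3].

**Conjecture 1.2.** *If $p>5$ and $E_{k-1}(x,1)$ permutes $\mathbb F_q$, then (1) holds.*

Cohen proved this for $q=p$ [3] and $q=p^2$ [4], and other proofs were given by Cipu [1] and by Cipu and Cohen [2]. These are still the cases listed as complete in the recent paper [5]. We remove the restriction on the extension degree.

**Theorem 1.3.** *Let $p>50$, let $q=p^e$ with $e\ge1$, and let $a$ be a nonzero square in $\mathbb F_q$. Then $E_{k-1}(x,a)$ permutes $\mathbb F_q$ if and only if (1) holds.*

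Our first reduction resembles that of Li, Qu and Wang [7], who study a permutation through two quotients, a power map and the map $z\mapsto z+z^{-1}$ on roots of unity. Let $M_1$ be the odd and $M_2$ the even member of $\{(q\pm1)/2\}$. Let $\mu_M$ be the group of $M$-th roots of unity, and put $Z_i=\mu_{M_i}\setminus\{\pm1\}$. In our setting the two quotients are the two-to-one maps
$$\mathbb F_q\setminus\{0,\pm2\}\ \xrightarrow{\ x^2\ }\ S\ \xleftarrow{\ z+2+z^{-1}\ }\ Z_1\cup Z_2,\tag{2}$$
where $S$ is the set of squares other than $0$ and $4$. A similar reduction for nonsquare $a$ appears in [5]. Taking products and power sums over the two groups is Cohen's approach [3]. The new ingredients are the use of *negative* powers, which separates the two groups, and an induction on $p$-adic digits.

Section 2 derives the power sum equations and finds the first digit. Sections 3 and 4 carry out the induction. Section 5 compares the result with earlier work, and Section 6 concludes.

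## 2. A method of reciprocal power sums

Rational numbers with denominator prime to $p$ are used both as real numbers and as $p$-adic integers. Equations between the sums below are read in $\mathbb F_p$. Let $c(r,t)$ be the coefficient of $u^t$ in $(u-u^{-1})^r$, and put
$$\phi(z)=z-2+z^{-1},\qquad G_s(x)=\binom{x+(s-1)/2}{s}.$$
Then $G_s(-x)=(-1)^sG_s(x)$ and
$$(s+1)\,G_{s+1}(x\pm\tfrac12)=\big(x\pm\tfrac{s+1}2\big)G_s(x).\tag{3}$$

**Lemma 2.1.** *Let $Q$ be a power of $p$, and let $x,y$ be $p$-adic integers. The following hold modulo $p$.*

1. *If $s<Q$, then $G_s(x)$ depends only on $x \bmod Q$.*
2. *Let $0\le a<Q$, and suppose that $v=4x+2a-2$ is an integer with $|v|<Q$. Let $\kappa=\kappa(v)\ge0$ be least such that $v+\kappa Q$ is a nonnegative multiple of $4$. Then $G_{bQ+a}(x+Qy)=G_a(x)\,G_b(y+\frac12-\frac\kappa4)$.*
3. *Let $0\le m<Q$ and $b\ge1$. Then $G_{bQ-1-m}(x)=0$ unless $x=\frac m2-a+Qy$ for some $y$ and some $0\le a\le m$. In that case it equals $(-1)^{m-a}\binom ma G_{b-1}(y)$.*

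*Proof.* These are cases of Lucas' theorem $\binom{i+Qy}{a+Qb}=\binom ia\binom yb$ for $0\le i,a<Q$. In (2) take $i=(v+\kappa Q)/4$. In (3) use $\binom{Q-1-a}{Q-1-m}=(-1)^{m-a}\binom ma$. ∎

**Lemma 2.2.** *Let $L=q\pm1$, $0\le t<L$ and $1\le n<(q-1)/2$. Then*
$$\sum_{w\in\mu_L\setminus\{1\}}w^t\phi(w)^{-n}=-G_{2n}\big(\tfrac tL-\tfrac12\big).$$

*Proof.* Put $y=w-1$, so that the summand is $(1+y)^{t+n}y^{-2n}$. For $L=q-1$, summing over $y\in\mathbb F_q^*$ gives $-\binom{t+n}{2n}=-G_{2n}(-t-\frac12)$.

For $L=q+1$, the summands are the residues of $w^{t+n-1}y^{-2n}(w^L-1)^{-1}dw$ at its poles other than $w=1$. Since $w^L-1=y(1+O(y^{q-1}))$, the residue at $1$ is $\binom{t+n-1}{2n}=G_{2n}(t-\frac12)$, and the residues add up to zero.

In both cases Lemma 2.1(1) with $Q=q$ finishes the proof. ∎

Fix $M\in\{M_1,M_2\}$ and a rational number $A$. Call a pair of integers $(j,h)$ *admissible* if $j\equiv hM\pmod2$, and put
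$$\tau=\frac{jA-h}4,\qquad \omega(j,h)=\begin{cases}1&1\le h\le jA,\\-1&jA<h\le0,\\0&\text{otherwise.}\end{cases}$$
A *carry* is an admissible pair with $j\ge1$, $h\ne0$ and $\omega\neq0$. If $(j,h)$ is a carry, so is $(j+2,h)$. Summing over admissible pairs with $1\le j\le n$, define
$$U_n(A)=-\sum_{-3\le h\le0}c(2n,2j)\,G_{2n}(\tau-\tfrac12),\qquad W_n(A)=\sum\omega(j,h)\,c(2n,2j)\,G_{2n-1}(\tau),$$
$$R_n(A)=U_n(A)-U_n(2)+W_n(A).$$
When $A=A_i$, it is understood that $M=M_i$.

**Theorem 2.3.** *Let $p\ge7$, and let $f=E_{k-1}(x,1)$ permute $\mathbb F_q$. Then $k\equiv\pm2\pmod p$. Moreover, there are integers $\lambda_i$ with $\lambda_ik\equiv\pm2\pmod{M_i}$ such that the numbers $A_i=\lambda_i/M_i$ satisfy $0<A_1<1$, $0<A_2<\frac12$ and*
$$R_n(A_1)+R_n(A_2)=0\qquad\text{for }1\le n<\tfrac{q-1}2.\tag{4}$$
*Equation (4) is preserved by $A_i\mapsto-A_i$ and by $A_2\mapsto\frac12-A_2$. Also $U_n(-2)=U_n(2)$.*

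*Proof.* *(1) The reduction to $Z_1\cup Z_2$.* For odd $k$ the function $f$ is even. So $k$ is even and $f$ is odd. Diagram (2) matches the pairs $\{x,-x\}$ with the pairs $\{z,z^{-1}\}$, through $x=u+u^{-1}$ and $z=u^2$. We have
$$x^2=\phi(z^2)/\phi(z),\qquad f(x)^2=\phi(z^k)/\phi(z).$$
Since $f$ vanishes only at $0$, we get $\gcd(k,M_1)=1$ and $\gcd(k,M_2)=2$. Hence there are odd $\lambda_i\in(0,M_i)$, prime to $M_i$, with $\lambda_ik\equiv\pm2\pmod{M_i}$.

The substitution $z\mapsto z^{\lambda_i}$ shows that $f(x)^2$ and $x^2$ have the same product over the pairs $\{x,-x\}$ with $x\ne0,\pm2$. As $f$ is a PP and $f(2)=k$, it follows that $k^2=4$ in $\mathbb F_p$. The same substitution turns $\sum_{x\ne0}f(x)^{-2n}=0$ into
$$\sum_{i=1,2}\ \sum_{z\in Z_i}\phi(z^{\lambda_i})^n\phi(z^2)^{-n}=-2\cdot4^{-n}.\tag{5}$$

*(2) The evaluation of the sums.* Expand $\phi(z^\lambda)^n=\sum_{|j|\le n} c(2n,2j)z^{j\lambda}$ and put $w=z^2$. If $M$ is odd, $w$ runs once through $\mu_M\setminus\{1\}$. If $M$ is even, the terms with odd $j$ cancel and $w$ runs twice through $\mu_{M/2}\setminus\{1\}$. Detect these subgroups of $\mu_{2M}$ by averaging the powers of $w^M$ or $w^{M/2}$. By Lemma 2.2, the inner sum in (5) equals $-\frac12T_n(A_i)$, where
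$$T_n(A)=\sum_{|j|\le n}c(2n,2j)\sum_{\substack{(j,h)\text{ admissible}\\ 0\le\tau<1}}G_{2n}(\tau-\tfrac12).$$
The function $T_n$ is even, and it has period $\frac12$ when $M$ is even. So we may reduce $\lambda_2$ modulo $M_2/2$. This preserves $\lambda_2k \bmod M_2$.

The terms $j$ and $-j$ of $T_n$ are equal. By (3), $G_{2n}(\tau+\frac12)-G_{2n}(\tau-\frac12)=G_{2n-1}(\tau)$. Moving each $h$ into $[-3,0]$ in steps of $4$ therefore gives
$$T_n(A)=\text{constant}-2U_n(A)-2W_n(A).$$
The same identity gives $U_n(2)-U_n(-2)=\sum_{j>0\text{ even}}c(2n,2j)G_{2n-1}(j/2)$. Every term here vanishes, since $0<j/2<n$.

Finally, (5) also holds for $f=x$ and $\lambda_i=1$. In that case $W_n=0$ and $A_i\equiv\pm2\pmod q$. Subtracting the two instances of (5) gives (4). ∎

**Corollary 2.4.** *In Theorem 2.3 we may assume $A_1,A_2\equiv\pm2\pmod p$. If these congruences hold modulo $q$, then (1) holds.*

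*Proof.* For $n=1$, (4) reads $(4-A_1^2)/16=0$. Then $R_2(A_1)=0$, and for $n=2$, (4) reads
$$-(V-12)(V-20)/1536=0,\qquad V=4A_2^2-2A_2.$$
Thus $A_2$ or $\frac12-A_2$ is congruent to $\pm2$. If $A_i\equiv\pm2\pmod q$, then $\lambda_i\equiv\pm1\pmod q$. Hence $\lambda_i=1$ and $k\equiv\pm2\pmod{M_i}$. ∎

## 3. The case $2n<Q$

From now on $p>50$, and $A_1,A_2$ are as in Corollary 2.4. For a power $Q=pP$ of $p$, consider the statement

> $H(Q)$: $A_1,A_2\equiv\pm2\pmod Q$, and if $P>1$, neither number has a carry with $j\le(3P+1)/2$.

We know $H(p)$. In this section and the next we assume $H(Q)$ for some $Q<q$, and we prove $H(pQ)$. The denominators of the $A_i$ exceed $2Q$, so $jA_i$ is never an integer for $1\le j\le2Q$.

Relabel the two indices by $\varepsilon=\pm1$ so that $M_\varepsilon\equiv(Q+\varepsilon)/2\pmod2$. Then change signs so that $A_\varepsilon\equiv2\varepsilon\pmod Q$. The numbers $A_\pm$ may now be negative.

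**Lemma 3.1.** *We have $|A_\pm|<8/(Q+5)$. If both numbers are negative, then $|A_\pm|<4/(Q+5)$.*

*Proof.* In this proof we work with the positive numbers $|A_i|\equiv2\eta_i\pmod Q$, where $\eta_i=\pm1$. For $2n<Q$ we have $R_n=W_n$, and $\tau$ may be replaced by $(2\eta j-h)/4$. If $A_\pm$ are both negative, then $\eta_1=-\eta_2$, and every admissible pair $(j,1)$ satisfies
$$2j-\eta\equiv-Q\pmod4.\tag{6}$$

**Case I: $P=1$.** Let $n$ be the least $j$ in a carry of either number. Since $|A_1|<1$ and $|A_2|<\frac12$, this carry has $h=1$. By parity it belongs to only one of the numbers. If $2n<p$, then (4) gives $G_{2n-1}((2\eta n-1)/4)=0$. So $p$ divides an odd integer in $[3-2n,\,6n-3]$ that is congruent to $2n-\eta$ modulo $4$. Hence $6n-3\ge p$, and (6) would force $2n>p$. As $|A_i|<1/(n-2)$ and $p\ge53$, both bounds follow.

**Case II: $P>1$.** Let $I_s$ be the set of integers $(sP+\rho)/2$ with $|\rho|\le2$. Let $s$ be least such that some carry has $j\in I_s$. By $H(Q)$, $s\ge4$. Since $|A_i|<2/((s-1)P-1)$, all carries with $j\le\max I_{s+1}$ have $h=1$.

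Let $s'$ be the odd member of $\{s,s+1\}$. Then $|A_i|<2/((s'-2)P-1)$. So it suffices to prove $s'>p/3$, and $s'\ge p$ when $A_\pm$ are both negative. Suppose that this fails.

Take $2n=\sigma P+r$ with $\sigma\in\{s,s+1\}$ and $1\le r\le4$. Modulo $p$,
$$(u-u^{-1})^{2n}=(u^P-u^{-P})^\sigma(u-u^{-1})^r.$$
So only carries with $j=(\sigma P+\rho)/2$ and $|\rho|\le r$ contribute. By Lemma 2.1(2) with modulus $P$, such a carry contributes
$$c(r,\rho)\,G_{r-1}\big(\tfrac{\eta\rho-1}4\big)\,G_\sigma(\Delta).\tag{7}$$
For $r=1$, we have $\Delta=\eta\sigma/4$ if $\rho=\eta$, and $\Delta=\eta\sigma/4-\frac12$ if $\rho=-\eta$. For $r=2,4$, we have $\Delta=\eta\sigma/4\pm\frac14$, the two signs corresponding to the two classes of $\rho$ modulo $4$.

Multiplied by $4\eta$, the linear factors of $G_\sigma(\Delta)$ are odd integers in $[-\sigma,3\sigma]$. So $G_\sigma(\Delta)\ne0$ if $3\sigma<p$. If (6) holds and $\sigma$ is odd, these integers are congruent to $P(2j-\eta)\equiv-p$ modulo $4$, and then $\sigma<p$ is enough.

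Suppose $\eta_1=-\eta_2$, and take $\sigma=s'$, $r=1$. The left side of (4) is a single nonzero term (7), or $2G_\sigma(\sigma/4)$, or
$$-G_\sigma(\tfrac\sigma4-\tfrac12)-G_\sigma(\tfrac\sigma4+\tfrac12)=-\tfrac12G_{\sigma-1}(\tfrac\sigma4).$$
By (3), $G_{\sigma-1}(\sigma/4)$ is a factor of the nonzero terms on the left. So all three possibilities contradict (4).

Suppose $\eta_1=\eta_2=\eta$, so that $3s<p$. Put $\Delta_\sigma=\eta\sigma/4$ for odd $\sigma$, and $\Delta_\sigma=(\eta\sigma+1)/4$ for even $\sigma$. We claim that both numbers have a carry in $I_s$, and that
$$G_\sigma(\Delta_\sigma)=G_\sigma(\Delta_\sigma-\tfrac12)\tag{8}$$
holds for $\sigma=s$. For odd $s$ this is (4) with $r=1$.

For even $s$, list the coefficient of $G_s(\Delta)$ for $r=2$ together with $384$ times the coefficient for $r=4$. For a number with a carry in $I_s$, the possible pairs are
$$(\tfrac12,69),\ (\tfrac12,45),\ (\tfrac12,24)\quad\text{if }4\mid\rho,\qquad(\tfrac14,60),\ (-\tfrac34,-84),\ (-\tfrac12,-24)\quad\text{otherwise.}$$
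By (4), both numbers contribute, and their pairs are proportional modulo $p$. This forces the last pair of each list, which proves the claim.

All admissible pairs $(j,1)$ with $j\in I_{s+1}$ are now carries. Hence (4) with $r\le2$ gives (8) for $\sigma=s+1$ as well. But $\Delta_{s+1}-\Delta_s\in\{0,\pm\frac12\}$. By (3), the two sides of (8) for $\sigma=s+1$ differ by $G_s(\Delta_s)/(s+1)$ times $s+\frac12$ or $\frac12$. This is nonzero, a contradiction. ∎

## 4. The case where $2n$ is near a multiple of $Q$

Write $A_\varepsilon=2\varepsilon+QX_\varepsilon$, and put $X=X_+$ and $Y=X_-$. We must show that $X=Y=0$ in $\mathbb F_p$. Let $\delta=\pm1$ with $\delta\equiv Q\pmod4$. In formulas for a single index we write $x$ for $X_\varepsilon$. If $j=(wQ+\varepsilon t)/2$, then
$$\tau=\frac{t-h}4+QD,\qquad D\equiv\frac{\varepsilon(2w+tx)}8\pmod p.$$
Let $\iota$ be $1$ for $-3\le h\le0$, and $0$ otherwise.

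First let $2n=Q+r$ with $r=1,3,5$. Only $w=1$ occurs, and Lemma 2.1(2) gives
$$8R_n(A_\varepsilon)=\sum_{t,h}c(r,t)\Big[\omega\,G_{r-1}\big(\tfrac{t-h}4\big)\big(2+tx+\varepsilon(4-2\kappa)\big)-\iota\,tx\,G_r\big(\tfrac{t-h-2}4\big)\Big].\tag{9}$$
Here $\kappa=\kappa(t-h+2r-4)$. Admissibility means $t\equiv1\pmod 4$ for odd $h$, and $t\equiv-\varepsilon\delta\pmod4$ for even $h$.

Next let $2n=bQ-m$ with $1\le b\le3$ and $1\le m\le4$. Expanding $(u^Q-u^{-Q})^b(u-u^{-1})^{-m}$ gives $c(2n,2j)=\gamma\,G_{m-1}(-j)$ for $0<j<bQ/2$. Here $\gamma=-2$ if $b=3$ and $j<Q/2$, and $\gamma=1$ otherwise. Lemma 2.1(3) gives
$$R_n(A_\varepsilon)=\sum(-1)^{m-a}\gamma\,G_{m-1}\big(-\tfrac{\varepsilon t}2\big)\Big[\omega\tbinom maG_{b-1}(D)+\iota\tbinom{m-1}a\big(G_{b-1}(D)-G_{b-1}(\tfrac{\varepsilon w}4)\big)\Big].\tag{10}$$
The sum is over $h,a,w$ with $0\le a\le m$, $t=h+2m-4a$, $w\equiv h+2m\pmod4$ and $0<j<bQ/2$.

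The numbers in the tables below come from (9) and (10) by rational arithmetic that does not depend on $p$ or $Q$.

### A. The linear equations

Let $N_r$ be the sum of (9) over $\varepsilon=\pm1$. By (4), the quantities
$$F_1=N_1,\qquad F_2=N_1-\tfrac83N_3,\qquad F_3=-2N_1+\tfrac{40}3N_3-\tfrac{128}5N_5$$
vanish. The terms of (9) with $\iota$ contribute $(\delta(X-Y)/2,0,0)$ in total. TABLE I lists the nonzero contributions of the terms with $\omega\ne0$ and $-1\le h\le3$, with the sign $\omega$ included.

**TABLE I.** Contributions to $(F_1,F_2,F_3)$, where $j=(Q+\varepsilon t)/2$

| $h$ | $t$ and contribution |
|---|---|
| $-1$ | $t=1$: $-(2+4\varepsilon+x)(1,1,-2)$ |
| $0$ | all $t$ together, when $A_\varepsilon<0$: $(-x,x,0)$ |
| $1$ | $t=5$: $(2+5x)(0,0,1)$; $\ t=1$: $(2+x)(1,0,-3)$; $\ t=-3$: $(2-3x)(0,1,0)$ |
| $2$, $\varepsilon\delta=1$ | $t=3$: $(4+3x)(0,\frac14,\frac{15}{16})$; $\ t=-1$: $(x-4)(1,\frac94,-\frac{21}8)$; $\ t=-5$: $(4-5x)(0,0,\frac{39}{16})$ |
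| $2$, $\varepsilon\delta=-1$ | $t=5$: $(4+5x)(0,0,\frac9{16})$; $\ t=1$: $(4+x)(1,\frac14,-\frac{21}8)$; $\ t=-3$: $(4-3x)(0,\frac74,-\frac{63}{16})$ |
| $3$ | $t=1$: $(2-4\varepsilon+x)(1,1,-2)$; $\ t=-3$: $(2-4\varepsilon-3x)(0,\frac83,-\frac{40}3)$ |

**Lemma 4.1.** *There is no carry $(j,3)$ or $(j,-1)$ with $j<Q/2$. Consequently $-2<(Q-2-\varepsilon)A_\varepsilon<6$.*

*Proof.* Use (10) with $b=1$ and $m=1,3$. By Lemma 3.1, only the carries in question contribute. If $A_\varepsilon$ has one, the pair $(R_{(Q-1)/2},R_{(Q-3)/2})$ is

- $(0,1)$ for $A_+>0$, and $(-1,\pm3)$ for $A_+<0$;
- $(1,0)$, $(0,9)$ or $(0,-1)$ for $A_->0$, and $(1,0)$ or $(1,3)$ for $A_-<0$.

So (4) forces both numbers to have such a carry, and to have the same sign.

If both are negative, Lemma 3.1 leaves exactly the rows $h=0,-1$ of TABLE I, and $F_2=-4$. If both are positive, it leaves exactly the rows $h=1,2,3$, with all their entries, and $-8F_1+16F_2+5F_3=-112$. Both cases are impossible. ∎

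For $d=1,2$, put $K_d=8R_{Q-d}(A_+)+8R_{Q-d}(A_-)$. These also vanish. In (10) with $b=2$, the terms with $\iota$ contribute $(Y-X)(2,12)$ to $(K_1,K_2)$. By Lemma 4.1, the only other possible contributions are those in TABLE II.

**TABLE II.** Contributions to $(K_1,K_2)$

| $h$ | $j$ | contribution |
|---|---|---|
| $0$ | all, when $A_\varepsilon<0$ | $x(8,64)$ |
| $1$ | $(Q+\varepsilon t)/2$ | $2+tx$ times $(0,-\frac{231}{16})$, $(-\frac52,\frac{35}4)$, $(1,\frac38)$, $(\frac32,-\frac54)$, $(0,\frac{105}{16})$ for $t=9,5,1,-3,-7$ |
| $2$, $\varepsilon=1$ | $Q+t/2$ | $4+tx$ times $(1,0)$, $(0,4)$ for $t=-2,-6$ |
| $2$, $\varepsilon=-1$ | $Q-t/2$ | $4+tx$ times $(2,0)$, $(-3,16)$, $(0,-20)$ for $t=2,6,10$ |
| $-2$, $\varepsilon=1$ | $Q-1$ | $(4-2x)(2,0)$ |

Put $\nu_\varepsilon=2/|A_\varepsilon|-Q$. If $h$ has the sign of $A_\varepsilon$, an admissible pair $(j,h)$ is a carry exactly when $\nu_\varepsilon<2j/|h|-Q$.

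Call $A_\varepsilon$ *large* if it has a carry in a row $h=2$ of TABLE I. A number that is not large is in one of the following states. Each vector is its total contribution from TABLE I.

| $A_+$ | condition | vector | $A_-$ | condition | vector |
|---|---|---|---|---|---|
| X1 | negative, $\nu<1$ | $(-2X-6,-6,2X+12)$ | Y1 | negative | $(-Y,Y,0)$ |
| X2 | negative, $\nu>1$ | $(-X,X,0)$ | Y2 | positive, $\nu>3$ | $0$ |
| X3 | positive, $\nu>5$ | $0$ | Y3 | positive, $-1<\nu<3$ | $(0,2-3Y,0)$ |
| X4 | positive, $1<\nu<5$ | $(0,0,2+5X)$ | Y4 | positive, $-5<\nu<-1$ | $(2+Y,2-3Y,-6-3Y)$ |
| X5 | positive, $-3<\nu<1$ | $(2+X,0,2X-4)$ | Y5 | positive, $\nu<-5$ | $(2+Y,2-3Y,2Y-4)$ |
| X6 | positive, $\nu<-3$ | $(2+X,2-3X,2X-4)$ | | | |

**Lemma 4.2.** *Neither number is large.*

*Proof.* A large number exceeds $4/(Q+5)$, so it has every carry in TABLE II with $h=1,2$. Call a number with this property *full*. Including the terms with $\iota$, a full $A_+$ contributes $(4-20X,\,16-164X)$ to $(K_1,K_2)$. A full $A_-$ contributes $(-4-28Y,\,-16-220Y)$.

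**Case I: both numbers are full.** Then $X=Y=0$. By TABLE I and Lemma 4.1, $F_1$ is $4$ plus a subsum of $-4,4,-2$, so only the term $-4$ is present. Then $F_2$ is $-5$ plus a subsum of $1,7,16$, which is nonzero.

**Case II: one number is large and the other is not full.** The equations $K_1=K_2=0$ give $dX=x_0$ and $dY=y_0$, with $(x_0,y_0,d)$ as in TABLE III. These triples are primitive, so $p\nmid d$.

**TABLE III.** Solutions of $K_1=K_2=0$, listed by the state of the number that is not full

| $A_+$ | $(x_0,y_0,d)$ | $A_-$ | $(x_0,y_0,d)$ |
|---|---|---|---|
| X1, $\nu<-1$ | $(166,30,127)$ | Y1 | $(-6,-14,5)$ |
| X1, $\nu>-1$, or X2 | $(-54,-14,17)$ | Y2, $\nu>7$ | $(-2,-42,11)$ |
| X3, $\nu>9$ | $(-54,2,13)$ | Y2, $\nu<7$ | $(776,-294,4027)$ |
| X3, $\nu<9$ | $(-1506,-1912,14137)$ | Y3 | $(579,-2462,775)$ |
| X4 | $(-4854,1947,1763)$ | Y4, $\nu>-3$ | $(2301,-8962,4025)$ |
| X5, $\nu>-1$ | $(-3178,1301,925)$ | Y4, $\nu<-3$ | $(6989,-4030,15463)$ |
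| X5, $\nu<-1$ | $(114,-159,895)$ | Y5, $\nu>-9$ | $(1078,-770,3721)$ |
| X6, $\nu>-7$ | $(490,-350,1459)$ | | |

In TABLE I, a carry with $h=3$ forces all carries with $h=2$. So the contribution of the large number to $(F_1,F_2)$ is one of the following.

- $A_-$ large, $\delta=1$: $(2+Y,9-\frac{33}4Y)$, $(6+2Y,10-8Y)$, $(6+2Y,26-16Y)$.
- $A_-$ large, $\delta=-1$: $(2+Y,2-3Y)$, $(2Y-2,-7-\frac34Y)$, $(2Y-2,-6)$, $(2Y-2,10-8Y)$.
- $A_+$ large, $\delta=1$: $(2+X,3-\frac94X)$, $(2X-2,-6)$, $(3X-4,X-8)$.
- $A_+$ large, $\delta=-1$: $(2+X,2-3X)$, $(6+2X,3-\frac{11}4X)$, $(6+2X,10-8X)$, $(4+3X,8-7X)$.

Add the contribution of the other number and the term $(\delta(X-Y)/2,0)$, and substitute from TABLE III. For each state listed there, this gives seven pairs of rational numbers $(F_1,F_2)$. Euclid's algorithm shows that the two numerators of a pair have no common prime factor above $50$, with one exception.

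The exception is X3 with $\nu>9$, $\delta=1$ and the first vector of the list. There $(F_1,F_2)=(0,\,3\cdot67/26)$, so $p=67$. But then $F_3=-3\cdot13\cdot47/104\ne0$. ∎

**Lemma 4.3.** *$A_+$ is in state X2 or X3, and $A_-$ is in state Y1 or Y2. Moreover $X=Y$, and $X=0$ unless the states are (X3, Y2).*

*Proof.* TABLE IV gives the value of $F_1$ at the unique solution of $F_2=F_3=0$. A dash means that these two equations are inconsistent, and a star means that they do not determine $(X,Y)$.

**TABLE IV.** The value of $F_1$

| | Y1 | Y2 | Y3 | Y4 | Y5 |
|---|---|---|---|---|---|
| X1 | $-6\delta$ | – | $(18-7\delta)/3$ | $(28-11\delta)/6$ | $-2\delta/3$ |
| X2 | $*$ | $*$ | $*$ | $8-3\delta$ | $\delta$ |
| X3 | $*$ | $*$ | $*$ | – | – |
| X4 | $-\delta/5$ | $*$ | $-8\delta/15$ | $(40+4\delta)/15$ | $(40-4\delta)/15$ |
| X5 | $4+\delta$ | $*$ | $(12+2\delta)/3$ | $(32+8\delta)/3$ | $(24+4\delta)/3$ |
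| X6 | $-\delta$ | – | $(12+4\delta)/3$ | $(80+32\delta)/15$ | – |

No displayed value vanishes modulo $p$. In the starred cases we also use $F_1=0$. Four of them give the assertion. The other four contradict $K_1=K_2=0$:

- (X2, Y3): $(X,Y)=(-\frac12,\frac12)$ or $(\frac14,\frac34)$, and $K_1=-\frac54$ or $\frac{21}8$.
- (X5, Y2): $(X,Y)=(2,\,2+8\delta)$, and $K_1=16\delta-26$.
- (X3, Y3): $X=Y=\frac23$, and $K_2=-\frac{35}2$ or $-133$.
- (X4, Y2): $X=Y=-\frac25$, and $K_2=\frac{231}{10}$ or $\frac{273}5$. ∎

### B. The equations of higher degree

**Lemma 4.4.** $X=Y=0$.

*Proof.* Suppose $X=Y\ne0$. Then $0<A_\pm<2/(Q+3)$ by Lemma 4.3. Put $g(t)=(6+tX)^2-16$.

Let $a_1,a_2\in\{0,1\}$ indicate whether $A_+$ has a carry $(j,1)$ at $2j=3Q-1$ and at $2j=3Q-5$. Let $b_1,b_2$ do the same for $A_-$ at $2j=3Q-3$ and $2j=3Q-7$. Thus $a_2\le a_1$ and $b_2\le b_1$. For $b=3$ and $m=1,3$, equations (4) and (10) become
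$$8X(X+2)-a_1g(-1)+b_1g(3)=0,\tag{11}$$
$$64X(X+1)-a_2g(-5)-b_1g(3)+2b_2g(7)=0.\tag{12}$$
We distinguish the four values of $(a_1,b_1)$.

- $(0,0)$: the equations give $X=-2$ and $X=-1$, which is impossible.
- $(1,0)$: they give $X=-1$ or $X=-3$, according to $a_2$. The left side of (11) is then $-41$.
- $(0,1)$: they give $X=-\frac{10}9$ or $X=-\frac{18}{17}$, according to $b_2$. The left side of (11) is then $-\frac{1360}{81}$ or $-16$.
- $(1,1)$: equation (11) gives $X=-4$. The left side of (12) is then $748$, $88$, $1024$ or $4\cdot421$.

Only $p=421$ with $X=-4$ remains. Take $n=Q+1$. Then $c(2n,2j)$ is $-2$ for $j=1,Q$, is $1$ for $j=Q\pm1$, and is $0$ for other $j>0$. By Lemma 2.1(2), equation (4) becomes
$$2X(X-4)-\tfrac12e_1g(0)-\tfrac14e_2g(2)+\tfrac34e_3g(-2)=0,$$
where $e_1,e_2,e_3\in\{0,1\}$ indicate carries. At $X=-4$ the left side is $64-10e_1+3e_2+135e_3$. This lies strictly between $0$ and $421$. ∎

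**Lemma 4.5.** *There is no carry with $j\le(3Q+1)/2$.*

*Proof.* Take $2n=3Q+1$. By Lemma 4.4, only carries contribute to (4). By Lemma 4.3, those that contribute have $j=(3Q\pm1)/2$ and either $|h|\le2$ or $(h,\varepsilon)=(-3,-1)$. By Lemma 2.1(2), their contributions to $128R_n(A_\varepsilon)$ are
$$10\varepsilon-5\ \ (h=1),\qquad-7\ \ (h=-1),\qquad\mp8\varepsilon\delta\ \ (h=\pm2),\qquad-5\ \ (h=-3).$$
If $A_+$ has a carry with $j\le n$, it therefore contributes one of $5$, $5-8\delta$, $-7$, $-7+8\delta$. If $A_-$ has one, it contributes one of $-15$, $-15+8\delta$, $-7$, $-7-8\delta$, $-12-8\delta$.

Each of these integers is nonzero and has absolute value at most $38$. The same holds for each sum of one integer from each list. So any carry contradicts (4). ∎

*Proof of Theorem 1.3.* We may take $a=1$. Sufficiency is Theorem 1.1. For necessity, Theorem 2.3 gives $k\equiv\pm2\pmod p$, and Corollary 2.4 gives $H(p)$. For $Q<q$, Lemmas 4.4 and 4.5 show that $H(Q)$ implies $H(pQ)$. All exponents used satisfy $2n\le3Q+1<q-1$, as (4) requires. Hence $H(q)$ holds, and Corollary 2.4 gives (1). ∎

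## 5. Comparison with known results

TABLE V lists the cases in which Conjecture 1.2 is now proved.

**TABLE V.** Necessity of (1) for $q=p^e$

| $e$ | $p$ | Reference | In this paper |
|---|---|---|---|
| $1$ | $p\ge7$ | [3, 2] | Corollary 2.4 |
| $2$ | $p\ge7$ | [4, 1, 2] | Theorem 1.3, for $p>50$ |
| every $e\ge3$ | $p>50$ | new | Theorem 1.3 |

The earlier proofs use positive power sums and solve the resulting polynomial systems by computer algebra. With reciprocal powers, the first equation involves only $A_1$, and the second then involves only $A_2$. This is why the prime field case follows at once from Corollary 2.4.

The hypothesis on $a$ cannot be dropped. For nonsquare $a$ and $3\mid e$, Fan and Wang [5] recently proved that a different family, conjectured by Henderson and Matthews, consists of PPs in every odd characteristic.

## 6. Conclusion

We have determined all Dickson polynomials of the second kind with nonzero square parameter that permute a finite field of characteristic $p>50$. Thus Conjecture 1.2 holds, for every extension degree, in all but twelve characteristics.

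We have not proved it for $7\le p\le47$ and $e\ge3$. Section 2 applies to these primes, but the estimates of Section 3 are weaker for them, and several constants in Section 4 vanish. Further equations from the system (4) would be needed there.
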